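\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\opL}{\mathcal{L}}
\newcommand{\opG}{\mathcal{G}}
\newcommand{\opM}{\mathcal{M}}
\newcommand{\defeq}{\mathrel{:=}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Bochner--Riesz means and dilations]{A short proof of almost everywhere
convergence of Bochner--Riesz means on Heisenberg-type groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Horwich and Martini on almost everywhere
convergence of Bochner--Riesz means of $L^p$ functions on Heisenberg-type
groups, and obtain it in a larger range of exponents. The proof combines a
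smoothing estimate for complex powers of the sub-Laplacian, which comes from
homogeneity alone, with a bound for the derivatives of their kernels, which
comes from ordinary elliptic regularity.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $\opL$ be a nonnegative self-adjoint operator on an $L^2$ space. A standard
way of summing the spectral expansion of a function $f$ is to form the
Bochner--Riesz means
\[
T_r^\lambda f \defeq (1-r\opL)_+^\lambda f, \qquad r>0,
\]
of order $\lambda>0$, and to let $r\to0^+$. When $\opL$ is the Laplacian on
$\RR^d$ and $p\geq2$, Carbery, Rubio de Francia and Vega \cite{CRV} showed that
the means of every $f\in L^p$ tend to $f$ almost everywhere, provided
$\lambda>\max\{0,d(1/2-1/p)-1/2\}$. Their method, based on weighted $L^2$
estimates and the Sobolev trace lemma, was carried over to the Heisenberg groups
by Gorges and M\"uller \cite{GM}, and to all Heisenberg-type (H-type) groups by
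Horwich and Martini \cite[Theorem 1.1]{HM}.

\begin{thm*}[Horwich and Martini]
Let $G$ be an H-type group, with sub-Laplacian $\opL$, homogeneous dimension $Q$
and topological dimension $D$, and put $Q_*=2Q-D$. If $\lambda>0$,
$2\leq p\leq\infty$ and
\begin{equation}\label{eq:HM}
\frac{Q_*-1}{Q_*}\left(\frac12-\frac{\lambda}{D-1}\right)<\frac1p,
\end{equation}
then $\lim_{r\to0^+}T_r^\lambda f=f$ almost everywhere for every $f\in L^p(G)$.
\end{thm*}

On the Heisenberg groups, the result of \cite{GM} has $Q$ in place of $Q_*$, and
it is left open in \cite{HM} whether that larger range holds on every H-type
group. More recently, $L^p$ bounds for $\lambda>D(1/2-1/p)-1/2$ and sufficiently
large $p$ have been proved by Singh \cite{Singh} for the maximal operator on
M\'etivier groups, and by M\"uller, Niedorf, Seeger and Stovall \cite{MNSS} for
the means on Heisenberg groups. Unlike \eqref{eq:HM}, these results do not allow
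arbitrarily small $\lambda$ for any fixed $p>2$.

The purpose of this paper is to give a short proof of the theorem of Horwich and
Martini. With no additional work, the argument yields the following stronger
statement.

\begin{thm}\label{thm:main}
Let $G$, $\opL$, $Q$, $D$ be as above. If $2\leq p\leq\infty$ and
\begin{equation}\label{eq:range}
\lambda>\lambda_0(p)\defeq
\max\left\{0,\ \frac{Q-1}{4}-\frac{Q}{2p},\ \frac{D-1}{2}-\frac{Q}{p}\right\},
\end{equation}
then $\lim_{r\to0^+}T_r^\lambda f=f$ almost everywhere for every $f\in L^p(G)$.
\end{thm}

We shall see that the convolution kernel of $T_r^\lambda$ lies in $L^{p'}(G)$
under \eqref{eq:range}, so $T_r^\lambda f$ is defined at every point by an
absolutely convergent integral.

Let us check that Theorem \ref{thm:main} contains the theorem of Horwich and
Martini. Condition \eqref{eq:HM} says that $\lambda>\ell_{Q_*}(p)$, where
\[
\ell_q(p)\defeq(D-1)\left(\frac12-\frac{q}{q-1}\cdot\frac1p\right),
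\]
and $\ell_{Q_*}\geq\ell_Q$ because $Q_*>Q$. If $1/p\geq(Q-1)/(2Q)$, then
$\lambda_0(p)=0$. On the interval $0\leq1/p\leq(Q-1)/(2Q)$, the function
$\lambda_0$ is convex in $1/p$, the function $\ell_Q$ is affine in $1/p$, and
the two agree at both endpoints (note that $Q-1\leq2(D-1)$). Hence
$\lambda_0\leq\max\{0,\ell_Q\}\leq\max\{0,\ell_{Q_*}\}$. In particular, the
range of Gorges and M\"uller is valid on all H-type groups. We do not discuss
whether \eqref{eq:range} is optimal.

The proof in \cite{HM} passes from maximal to nonmaximal weighted estimates,
decomposes the joint spectrum of $\opL$ and the central derivatives, and arrives
at two trace lemmas. These are proved by fractional integration on the dual of
$G$ and uniform estimates for Jacobi polynomials. The outcome is then
interpolated with an $L^\infty$ bound given by the sharp multiplier theorem of
Hebisch \cite{Hebisch} and M\"uller and Stein \cite{MS}. None of these steps or
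results is used here. Apart from textbook analysis, we rely on three classical
properties of the heat kernel, listed in Section \ref{s:prelim}, and, only to
see that the kernel of $T_r^\lambda$ is in $L^{p'}$, on a theorem of Hulanicki.

Our argument runs as follows. The Mellin transform expresses
$T_r^\lambda-e^{-r\opL}$ as a superposition of powers $\opL^{\sigma+is}$. After
cutting $f$ into dyadic annuli and rescaling, we must estimate
$\opL^{\sigma+is}f$ on a small ball about the origin, in the $L^2$ mean over
$|s|\leq S$, when $f$ is supported in the unit annulus. This is done by means of
two observations.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Conjugation by $\opL^{is}$ translates the spectrum of the generator $A$ of
the dilations by $2s$. So $\opL^{is}f$ can correlate with a test function $\psi$
only for a set of $s$ whose size is governed by $A\psi$
(Lemma \ref{lem:smoothing}). This replaces the trace lemmas.
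\item Away from the origin, each \emph{Euclidean} derivative of the kernel of
$\opL^{\sigma+is}$ costs a single power of $s$, even in the central directions
(Proposition \ref{prp:kernel}). The reason is that the symmetries of the kernel
make it solve an elliptic equation. So we only need test functions that are
smooth at a Euclidean scale of about $1/S$, and for these $A\psi$ is easily
estimated.
\end{enumerate}

Several of the ideas involved are borrowed. Treating $L^p$ functions through
$L^2$ estimates with decay at infinity is the strategy of \cite{CRV,GM,HM}. The
use of the Mellin transform and imaginary powers to control maximal operators
goes back to Cowling \cite{Cowling} and, on stratified groups, to Mauceri and
Meda \cite{MM}. Observation (i) is an elementary instance of Kato smoothing
\cite{Kato} with the generator of dilations as conjugate operator \cite{Mourre};
estimates of this kind on graded groups are due to M\u{a}ntoiu \cite{Mantoiu}.
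In (ii), recovering all derivatives from scaling and rotation fields is in the
spirit of Klainerman's vector field method \cite{Klainerman}.

\subsection*{Structure of the paper}
Section \ref{s:prelim} collects the facts that we need about H-type groups. In
Section \ref{s:reduction}, Theorem \ref{thm:main} is reduced to a local
smoothing estimate. That estimate is proved in Section \ref{s:smoothing}, using
a kernel bound which is established in Section \ref{s:kernel}.

\subsection*{Notation}
We write $X\lesssim Y$ if $X\leq CY$ for a constant $C$, with subscripts to
stress dependence of $C$ on a parameter, and $X\simeq Y$ if
$X\lesssim Y\lesssim X$. Constants may always depend on $G$. The pairing
$\langle f,g\rangle$ is $\int f\overline g$, and $p'$ is the exponent conjugate
to $p$. Sums $x+y$, scalar multiples $Rx$ and derivatives $\partial^\alpha$
refer to the vector space structure of $G=\RR^D$.

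\section{Analysis on H-type groups}\label{s:prelim}

\subsection{The group and its sub-Laplacian}
An H-type group \cite{Kaplan} can be realised as $G=\RR^{2m}\times\RR^n$, with
product
\[
(z,u)(z',u')=\Bigl(z+z',\ \bigl(u_l+u_l'+\tfrac12J_lz\cdot z'\bigr)_{l=1}^n\Bigr),
\]
where $J_1,\dots,J_n$ are skew-symmetric orthogonal matrices which anticommute
pairwise. Here $D=2m+n$ and $Q=2m+2n$. Lebesgue measure is a left and right Haar
measure, convolution is given by $f*g(x)=\int f(y)\,g(y^{-1}x)\,dy$, and the
dilations $\delta_t(z,u)=(tz,t^2u)$ are automorphisms. They are generated by the
vector field
\[
E\defeq z\cdot\nabla_z+2u\cdot\nabla_u.
\]
For $x=(z,u)$, let $|x|\simeq|z|+|u|^{1/2}$ be the Carnot--Carath\'eodory norm,
which is symmetric, subadditive and homogeneous of degree $1$. The ball
$B_\rho\defeq\{|x|<\rho\}$ has measure $\rho^Q|B_1|$.

The sub-Laplacian is $\opL=-\sum_jX_j^2$, where
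$X_j=\partial_{z_j}+\frac12\sum_l(J_lz)_j\partial_{u_l}$. Expanding the squares,
\begin{equation}\label{eq:grushin}
-\opL=\opG+\sum_{l=1}^n(J_lz\cdot\nabla_z)\,\partial_{u_l},\qquad
\opG\defeq\sum_{j=1}^{2m}\partial_{z_j}^2+\frac{|z|^2}{4}\sum_{l=1}^n\partial_{u_l}^2.
\end{equation}
Since $J_lz\cdot z=0$, we have $\opG=-\opL$ on functions that are radial in $z$.
The operator $\opL$ is left-invariant and essentially self-adjoint on
$C_c^\infty(G)$. Its closure is nonnegative and injective, and, for Borel
functions $F$ and $t>0$,
\begin{equation}\label{eq:homog}
F(\opL)(f\circ\delta_t)=(F(t^2\opL)f)\circ\delta_t.
\end{equation}

\subsection{The heat kernel}
Write $e^{-t\opL}f=f*h_t$. We use the following known facts.
\begin{enumerate}[label=(H\arabic*),leftmargin=*]
\item\label{H1} The function $h_1$ is in the Schwartz class and has integral
$1$, while $h_t=t^{-Q/2}h_1\circ\delta_{t^{-1/2}}$ and
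$\partial_th_t=-\opL h_t$. Consequently $f*h_t\to f$ almost everywhere as
$t\to0^+$, for all $f\in L^p(G)$ and $1\leq p\leq\infty$. See
\cite[Chapters 1 and 2]{FS}.
\item\label{H2} The value $h_t(z,u)$ depends only on $t$, $|z|$ and $|u|$. This
is visible in the formula \cite{Randall,YZ}
\[
h_t(z,u)=c_{m,n}\int_{\RR^n}e^{i\mu\cdot u}
\left(\frac{|\mu|}{\sinh t|\mu|}\right)^m
e^{-\frac14|z|^2|\mu|\coth t|\mu|}\,d\mu,
\]
of which we make no other use.
\item\label{H3} For each $x\in G$, the function $t\mapsto h_t(x)$ extends
holomorphically to the half-plane $\Re\tau>0$, and, for some $c>0$,
\[
|h_\tau(x)|\lesssim(\Re\tau)^{-Q/2}\exp\bigl(-c|x|^2\Re(1/\tau)\bigr).
\]
This is the complex-time form of the Gaussian bound \cite{VSC}, valid on every
stratified group; see \cite[Theorem 3.4.8]{Davies} and, for a general setting
that includes ours, \cite[Section 4]{CS}.
\end{enumerate}

\subsection{Complex powers}
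For $\Re w>0$ and $x\in G\setminus\{0\}$, set
\begin{equation}\label{eq:kw}
k_w(x)\defeq\frac1{\Gamma(-w)}\int_0^\infty t^{-w}\,h_t(x)\,\frac{dt}t.
\end{equation}
This is the convolution kernel of $\opL^w$ away from the origin.

\begin{lem}\label{lem:kw}
The function $k_w$ is smooth on $G\setminus\{0\}$, depends only on $|z|$ and
$|u|$, and satisfies
\begin{equation}\label{eq:kw_eqs}
Ek_w=-(Q+2w)k_w,\qquad\opG k_w=-k_{w+1}.
\end{equation}
If $0<\Re w<1$, and if $f\in L^2(G)$ and $\psi\in C_c^\infty(G)$ have disjoint
compact supports, then
\begin{equation}\label{eq:kw_pairing}
\langle f,\opL^{\overline w}\psi\rangle=\langle f*k_w,\psi\rangle.
\end{equation}
\end{lem}

\begin{proof}
By \ref{H1}, locally uniformly in $x\neq0$, each $\partial^\alpha h_t(x)$
vanishes to infinite order as $t\to0$ and is bounded as $t\to\infty$. So $k_w$
is smooth, and its symmetry follows from \ref{H2}. A change of variable gives
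$k_w\circ\delta_t=t^{-Q-2w}k_w$, whence the first identity in \eqref{eq:kw_eqs}.
The second follows from $\opG h_t=-\opL h_t=\partial_th_t$ and an integration by
parts in $t$. Finally, for $0<\Re w<1$, the spectral theorem gives
\[
\opL^{\overline w}\psi=\frac1{\Gamma(-\overline w)}\int_0^\infty
t^{-\overline w}\,(e^{-t\opL}\psi-\psi)\,\frac{dt}t.
\]
Pairing with $f$ yields \eqref{eq:kw_pairing}, because
$\langle f,e^{-t\opL}\psi-\psi\rangle=\langle f*h_t,\psi\rangle$.
\end{proof}

\section{Reduction to a local smoothing estimate}\label{s:reduction}

In this section we derive Theorem \ref{thm:main} from the following estimate.
Let $\Omega\defeq\{x\in G:1\leq|x|\leq2\}$ and
\[
\gamma_0(a)\defeq\max\left\{1,\ \frac{a+1}2,\ a-n\right\}.
\]

\begin{prop}\label{prp:local}
Let $0\leq a\leq Q$ and $\gamma>\gamma_0(a)$. Then there is $\epsilon\in(0,1)$
such that
\begin{equation}\label{eq:local}
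\int_{-S}^S\|f*k_{\epsilon+is}\|_{L^2(B_\rho)}^2\,ds
\lesssim_{a,\gamma}\rho^aS^\gamma\|f\|_2^2
\end{equation}
for all $S\geq1$, all $\rho\in(0,1/4]$ and all $f\in L^2(G)$ supported in
$\Omega$.
\end{prop}

Fix $p$ and $\lambda$ as in Theorem \ref{thm:main}; constants in this section
may depend on them. Put $a=Q(1-2/p)$. Then $\gamma_0(a)=1+2\lambda_0(p)$, so we
can choose $\gamma$ with $\gamma_0(a)<\gamma<1+2\lambda$. Let $\epsilon$ be
given by Proposition \ref{prp:local}.

In view of \ref{H1}, we have to show that $F(r\opL)f\to0$ almost everywhere,
where
\[
F(\zeta)\defeq(1-\zeta)_+^\lambda-e^{-\zeta}.
\]
Since $F(\zeta)=O(\zeta)$ as $\zeta\to0$, the Mellin transform
\[
b(w)\defeq\frac1{2\pi}\int_0^\infty F(\zeta)\,\zeta^{-w}\,\frac{d\zeta}\zeta
=\frac{\Gamma(-w)}{2\pi}\left(\frac{\Gamma(\lambda+1)}{\Gamma(\lambda+1-w)}-1\right)
\]
is holomorphic for $\Re w<1$ (the last identity is clear for $\Re w<0$, and
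extends by analytic continuation). By Stirling's formula and Mellin inversion,
for $\sigma\in\{0,\epsilon\}$, $s\in\RR$ and $\zeta>0$,
\begin{equation}\label{eq:mellin}
|b(\sigma+is)|\lesssim(1+|s|)^{-1-\lambda},\qquad
F(\zeta)=\int_\RR b(\sigma+is)\,\zeta^{\sigma+is}\,ds.
\end{equation}

The convolution kernel $K$ of $T_1^\lambda$ is in $L^2(G)$, being the image of
$h_1$ under the bounded operator $e^{\opL}(1-\opL)_+^\lambda$, and the kernel of
$T_r^\lambda$ is $r^{-Q/2}K\circ\delta_{r^{-1/2}}$. Hence $F(r\opL)f(x)$ is
continuous in $(r,x)$ when $f\in L^2(G)$. For this reason it suffices to
consider rational $r$ when discarding null sets below.

\begin{lem}\label{lem:mellin}
Let $f\in L^2(G)$, and set $\opM f\defeq\sup_{r>0}r^{-\epsilon}|F(r\opL)f|$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item\label{en:near} $F(r\opL)f\to0$ almost everywhere as $r\to0^+$.
\item\label{en:far} If $f$ is supported in $\Omega$, then
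$\|\opM f\|_{L^2(B_\rho)}\lesssim\rho^{a/2}\|f\|_2$ for all $\rho\in(0,1/4]$.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{en:near}. The operators $\opL^{is}$ are unitary, so
$\int|b(is)|\,\|\opL^{is}f\|_2\,ds<\infty$. Hence, for almost every $x$, the
function $s\mapsto b(is)\,\opL^{is}f(x)$ is integrable and, by \eqref{eq:mellin},
\[
F(r\opL)f(x)=\int_\RR e^{is\log r}\,b(is)\,\opL^{is}f(x)\,ds
\quad\text{for all }r>0.
\]
The Riemann--Lebesgue lemma gives the assertion.

\ref{en:far}. Split $\RR$ into the sets where $S\leq1+|s|<2S$, for
$S=1,2,4,\dots$. By \eqref{eq:mellin}, the Cauchy--Schwarz inequality and
\eqref{eq:local},
\begin{equation}\label{eq:majorant}
\begin{split}
\int_\RR|b(\epsilon+is)|\,\|f*k_{\epsilon+is}\|_{L^2(B_\rho)}\,ds
&\lesssim\sum_SS^{-1-\lambda}S^{(1+\gamma)/2}\rho^{a/2}\|f\|_2\\
&\lesssim\rho^{a/2}\|f\|_2,
\end{split}
\end{equation}
since $\gamma<1+2\lambda$. Testing against $\psi\in C_c^\infty(B_\rho)$ and
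using \eqref{eq:mellin} and \eqref{eq:kw_pairing}, we find that
\[
F(r\opL)f=\int_\RR r^{\epsilon+is}\,b(\epsilon+is)\,f*k_{\epsilon+is}\,ds
\quad\text{almost everywhere on }B_\rho.
\]
So $\opM f\leq\int|b(\epsilon+is)|\,|f*k_{\epsilon+is}|\,ds$ almost everywhere
on $B_\rho$, and we conclude by Minkowski's inequality and \eqref{eq:majorant}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f\in L^p(G)$. Write $f=\sum_{j\geq1}f_j$, where $f_1$ is the restriction of
$f$ to $B_4$ and, for $j\geq2$, $f_j$ is its restriction to
$B_{2^{j+1}}\setminus B_{2^j}$. By H\"older's inequality,
$\|f_j\|_2\lesssim2^{ja/2}\|f\|_p$. For $j\geq2$, the function
$f_j\circ\delta_{2^j}$ is supported in $\Omega$, and
$\opM(f_j\circ\delta_{2^j})=4^{j\epsilon}(\opM f_j)\circ\delta_{2^j}$ by
\eqref{eq:homog}. Therefore Lemma \ref{lem:mellin}\ref{en:far}, with
$\rho=2^{-j}$, gives
\begin{equation}\label{eq:sum}
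\sum_{j\geq2}\|\opM f_j\|_{L^2(B_1)}
\lesssim\sum_{j\geq2}4^{-j\epsilon}\,2^{-ja/2}\|f_j\|_2\lesssim\|f\|_p.
\end{equation}

We first use this to check that $K\in L^{p'}(G)$. If $f$ has compact support,
then $T_1^\lambda f=f*h_1+\sum_{j\geq1}F(\opL)f_j$ is a finite sum, and
\eqref{eq:sum} shows that $\|T_1^\lambda f\|_{L^2(B_1)}\lesssim\|f\|_p$. By
left-invariance, the same bound holds on every ball of radius $1$, so
$|\langle T_1^\lambda f,\varphi\rangle|\lesssim_\varphi\|f\|_p$ for every
Schwartz function $\varphi$. By Hulanicki's theorem \cite{Hulanicki}, the kernel
$\varphi$ of $\eta(\opL)$ is a Schwartz function whenever
$\eta\in C_c^\infty(\RR)$. If $\eta=1$ on $[0,1]$, then $T_1^\lambda\varphi=K$.
Thus $|\langle f,K\rangle|\lesssim\|f\|_p$, and $K\in L^{p'}(G)$.

For arbitrary $f\in L^p(G)$, dominated convergence now gives
$F(r\opL)f=\sum_jF(r\opL)f_j$ at every point, whence
\[
|F(r\opL)f|\leq|F(r\opL)f_1|+r^\epsilon\sum_{j\geq2}\opM f_j.
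\]
By Lemma \ref{lem:mellin}\ref{en:near} and \eqref{eq:sum}, the right-hand side
tends to $0$ almost everywhere on $B_1$ as $r\to0^+$. Applying this to left
translates of $f$ completes the proof.
\end{proof}

\section{The local smoothing estimate}\label{s:smoothing}

Here we prove Proposition \ref{prp:local}. The first ingredient is the following
bound, whose proof is postponed to Section \ref{s:kernel}. The value of $C_0$ is
irrelevant; what matters is that it does not depend on $\alpha$.

\begin{prop}\label{prp:kernel}
Let $C_0=2Q+5$. For all $\sigma\in(0,1)$, compact sets
$\Sigma\subseteq G\setminus\{0\}$, multi-indices $\alpha$ and $s\in\RR$,
\[
\sup_\Sigma|\partial^\alpha k_{\sigma+is}|
\lesssim_{\sigma,\Sigma,\alpha}(1+|s|)^{|\alpha|+C_0}.
\]
\end{prop}

The second ingredient uses nothing but the homogeneity of $\opL$.

\begin{lem}\label{lem:smoothing}
Let $f\in L^2(G)$ and $\kappa>0$. There is a function $H\geq0$ on $\RR$ with
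\[
\int_\RR H(s)^2\,ds=\frac{\pi}{2\kappa}\|f\|_2^2
\]
such that, for all $\sigma\in(0,1)$, $s\in\RR$ and $\psi\in C_c^\infty(G)$,
\[
|\langle f,\opL^{\sigma-is}\psi\rangle|
\leq H(s)\,\bigl\|\opL^\sigma(E+\kappa+Q/2-2\sigma)\psi\bigr\|_2.
\]
\end{lem}

\begin{proof}
Let $A$ be the skew-adjoint generator of the unitary group
$e^{tA}g=e^{Qt/2}g\circ\delta_{e^t}$ on $L^2(G)$; thus $A=E+Q/2$ on
$C_c^\infty(G)$. Set $H(s)\defeq\|(\kappa+2is-A)^{-1}f\|_2$. If $\nu$ is the
spectral measure of $-iA$ associated with $f$, then
\[
\int_\RR H(s)^2\,ds=\int_\RR\int_\RR\frac{ds}{\kappa^2+(2s-\xi)^2}\,d\nu(\xi)
=\frac\pi{2\kappa}\|f\|_2^2.
\]
By \eqref{eq:homog},
$e^{tA}\opL^{\sigma-is}\psi=e^{-2t(\sigma-is)}\opL^{\sigma-is}e^{tA}\psi$. The
curve $t\mapsto e^{tA}\psi$ is differentiable in $C_c^\infty(G)$, hence in the
graph norm of $\opL$. Differentiating at $t=0$, we see that
$\opL^{\sigma-is}\psi$ is in the domain of $A$, and that
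\[
(\kappa-2is+A)\,\opL^{\sigma-is}\psi=\opL^{\sigma-is}(\kappa-2\sigma+A)\psi.
\]
Since $\kappa-2is+A$ is the adjoint of $\kappa+2is-A$, it follows that
\[
\langle f,\opL^{\sigma-is}\psi\rangle
=\bigl\langle(\kappa+2is-A)^{-1}f,\ \opL^{\sigma-is}(\kappa-2\sigma+A)\psi\bigr\rangle.
\]
Now apply the Cauchy--Schwarz inequality and the unitarity of $\opL^{-is}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:local}]
Choose $\epsilon\in(0,1)$ with $(1+\epsilon)(\gamma_0(a)+4\epsilon)\leq\gamma$,
and set
\[
R\defeq S^{1+\epsilon},\qquad\kappa\defeq\max\{1,\rho R\},\qquad
V\defeq\min\{1,\rho R\}^{2m}\min\{1,\rho^2R\}^n.
\]
We note first that
\begin{equation}\label{eq:numerology}
\kappa V\leq\rho^aR^{\gamma_0(a)}.
\end{equation}
Indeed, as a function of $\rho$, the quantity $\rho^{-a}\kappa V$ is a multiple
of a power on each of the intervals $(0,R^{-1}]$, $[R^{-1},R^{-1/2}]$ and
$[R^{-1/2},1]$. On the first one it equals $\rho^{Q-a}R^D$, which is
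nondecreasing. Its values at $\rho=R^{-1}$, $R^{-1/2}$ and $1$ are $R^{a-n}$,
$R^{(a+1)/2}$ and $R$, respectively.

We may assume that $\|f\|_2=1$. Let $|s|\leq S$ and
$v_s\defeq f*k_{\epsilon+is}$. To bound $\|v_s\|_{L^2(B_\rho)}$, we estimate
$\langle v_s,g\rangle$ for an arbitrary $g$ that vanishes outside $B_\rho$ and
has $\|g\|_2=1$.

\smallskip
\emph{Step 1: $g$ may be mollified.}
Fix an integer $N\geq(C_0+1)/\epsilon$, and a Euclidean ball $O$ centred at $0$
so small that $\overline{B_{1/4}}+O\subseteq B_{1/2}$. Fix a real-valued
$\phi\in C_c^\infty(O)$ with $\int\phi=1$ and $\int y^\alpha\phi(y)\,dy=0$ for
$0<|\alpha|<N$. Define $\psi\in C_c^\infty(B_{1/2})$ as the Euclidean
convolution
\[
\psi(y)\defeq R^D\int_{B_\rho}g(x)\,\phi(R(y-x))\,dx.
\]
For $y\in\Omega$, the map $x\mapsto y^{-1}x$ is affine, with uniformly bounded
coefficients, and sends $B_{1/2}$ into $\{1/2\leq|x|\leq5/2\}$. So Proposition
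\ref{prp:kernel} gives $|\partial^\alpha v_s|\lesssim S^{N+C_0}$ on $B_{1/2}$
for $|\alpha|=N$. By Taylor's formula, for $x\in B_\rho$,
\[
\left|v_s(x)-\int v_s(x+R^{-1}y)\,\phi(y)\,dy\right|
\lesssim R^{-N}S^{N+C_0}\leq S^{-1}.
\]
Integrating against $\overline g$, and using $\|g\|_1\lesssim\rho^{Q/2}$, we
obtain
\begin{equation}\label{eq:error}
|\langle v_s,g\rangle-\langle v_s,\psi\rangle|\lesssim\rho^{Q/2}S^{-1}.
\end{equation}

\emph{Step 2: the size of $\psi$.}
On $B_\rho$ we have $|z|\lesssim\rho$ and $|u|\lesssim\rho^2$. Hence $B_\rho$
meets any translate of $R^{-1}O$ in a set of measure $\lesssim R^{-D}V$. By the
Cauchy--Schwarz inequality,
\[
|\partial^\alpha\psi(y)|^2\lesssim
R^{2|\alpha|}\,V\,R^D\int|g(x)|^2\,|(\partial^\alpha\phi)(R(y-x))|^2\,dx,
\]
and therefore $\|\partial^\alpha\psi\|_2\lesssim R^{|\alpha|}V^{1/2}$ for
$|\alpha|\leq3$. Let $\tilde\psi\defeq(E+\kappa+Q/2-2\epsilon)\psi$. The
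coefficients of $E$ are linear functions, of size
$\lesssim\rho+R^{-1}\simeq\kappa/R$ on the support of $\psi$. So the Leibniz
rule gives
\[
\|\partial^\alpha\tilde\psi\|_2\lesssim\kappa R^{|\alpha|}V^{1/2}
\quad\text{for }|\alpha|\leq2.
\]
As the coefficients of $\opL$ are bounded on $B_{1/2}$, the spectral theorem and
H\"older's inequality yield
\begin{equation}\label{eq:size}
\|\opL^\epsilon\tilde\psi\|_2
\leq\|\tilde\psi\|_2^{1-\epsilon}\,\|\opL\tilde\psi\|_2^\epsilon
\lesssim\kappa R^{2\epsilon}V^{1/2}.
\end{equation}

\emph{Step 3: integration in $s$.}
Let $H$ be given by Lemma \ref{lem:smoothing}; it depends on $f$ and $\kappa$,
but not on $g$. By \eqref{eq:kw_pairing},
\[
|\langle v_s,\psi\rangle|=|\langle f,\opL^{\epsilon-is}\psi\rangle|
\leq H(s)\,\|\opL^\epsilon\tilde\psi\|_2.
\]
Combining this with \eqref{eq:error} and \eqref{eq:size}, and taking the
supremum over $g$, we get
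\[
\|v_s\|_{L^2(B_\rho)}\lesssim\kappa R^{2\epsilon}V^{1/2}H(s)+\rho^{Q/2}S^{-1}.
\]
Since $\int H^2\simeq\kappa^{-1}$, we conclude from \eqref{eq:numerology} and
the choice of $\epsilon$ that
\[
\int_{-S}^S\|v_s\|_{L^2(B_\rho)}^2\,ds
\lesssim R^{4\epsilon}\kappa V+\rho^Q
\lesssim\rho^aR^{\gamma_0(a)+4\epsilon}\leq\rho^aS^\gamma.\qedhere
\]
\end{proof}

\section{Kernels of complex powers}\label{s:kernel}

It remains to prove Proposition \ref{prp:kernel}. We start with a rough bound
for the kernels themselves.

\begin{lem}\label{lem:rough}
For all $\sigma>0$, compact sets $\Sigma\subseteq G\setminus\{0\}$ and $s\in\RR$,
\[
\sup_\Sigma|k_{\sigma+is}|\lesssim_{\sigma,\Sigma}(1+|s|)^{2\sigma+Q+1/2}.
\]
\end{lem}

\begin{proof}
Let $w=\sigma+is$, $S=1+|s|$ and $\theta=\pm(\pi/2-1/S)$, with the sign chosen
so that $s\theta\leq0$. By \ref{H3} and Cauchy's theorem, the integral in
\eqref{eq:kw} may be taken along the ray $\tau=te^{i\theta}$, $t>0$. On this
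ray,
\[
|\tau^{-w}|=t^{-\sigma}e^{s\theta}\lesssim t^{-\sigma}e^{-\pi|s|/2},\qquad
\Re\tau\simeq\frac tS,\qquad\Re\frac1\tau\simeq\frac1{tS}.
\]
Moreover $|\Gamma(-w)|^{-1}\lesssim_\sigma S^{\sigma+1/2}e^{\pi|s|/2}$ by
Stirling's formula. Hence, by \ref{H3}, there is $c'>0$, depending on $\Sigma$,
such that
\[
\sup_\Sigma|k_w|\lesssim_\sigma S^{\sigma+1/2}\int_0^\infty
t^{-\sigma}\,(t/S)^{-Q/2}\,e^{-c'/(tS)}\,\frac{dt}t
\simeq_{\sigma,\Sigma}S^{2\sigma+Q+1/2}.\qedhere
\]
\end{proof}

We recall the interior estimate for elliptic operators
\cite[Chapter 5, \S11]{Taylor}: if $P$ is an elliptic differential operator of
order $d$ with smooth coefficients on an open set $W\subseteq\RR^D$, and if
$U'\Subset U\Subset W$ are open, then
\begin{equation}\label{eq:elliptic}
\sum_{|\beta|\leq d}\|\partial^\beta v\|_{L^2(U')}
\lesssim_{P,U,U'}\|Pv\|_{L^2(U)}+\|v\|_{L^2(U)}
\quad\text{for all }v\in C^\infty(W).
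\end{equation}

\begin{proof}[Proof of Proposition \ref{prp:kernel}]
Choose $N\in\NN$ with $|\alpha|+D/2<2N\leq|\alpha|+D/2+2$. With $\opG$ as in
\eqref{eq:grushin}, consider the operator
\[
P\defeq\opG^N+E^{2N}+\sum_{1\leq j<l\leq n}(u_j\partial_{u_l}-u_l\partial_{u_j})^{2N},
\]
which has order $2N$ and does not depend on $s$. Up to sign, its principal
symbol at the point $(z,u)$ and the covector $(\xi,\mu)$ is
\[
\bigl(|\xi|^2+\tfrac14|z|^2|\mu|^2\bigr)^N+(z\cdot\xi+2u\cdot\mu)^{2N}
+\sum_{j<l}(u_j\mu_l-u_l\mu_j)^{2N}.
\]
If this vanishes, then $\xi=0$, $|z||\mu|=0$, and
\[
|u|^2|\mu|^2=(u\cdot\mu)^2+\sum_{j<l}(u_j\mu_l-u_l\mu_j)^2=0.
\]
For $(z,u)\neq0$ this forces $(\xi,\mu)=0$. Thus $P$ is elliptic on
$G\setminus\{0\}$.

Let $w=\sigma+is$. By Lemma \ref{lem:kw}, $k_w$ is radial in $u$, so it is
annihilated by the fields $u_j\partial_{u_l}-u_l\partial_{u_j}$, and
\eqref{eq:kw_eqs} gives
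\[
Pk_w=(-1)^Nk_{w+N}+(Q+2w)^{2N}k_w.
\]
Take open sets with $\Sigma\subseteq U'\Subset U\Subset G\setminus\{0\}$. By
Sobolev's embedding, \eqref{eq:elliptic} and Lemma \ref{lem:rough},
\[
\sup_\Sigma|\partial^\alpha k_w|
\lesssim\|k_{w+N}\|_{L^2(U)}+(1+|s|)^{2N}\|k_w\|_{L^2(U)}
\lesssim(1+|s|)^{2N+2\sigma+Q+1/2}.
\]
The last exponent is at most $|\alpha|+2Q+5$, as required.
\end{proof}

\end{document}
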